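\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\DeclareMathOperator{\slfrak}{\mathfrak{sl}}
\DeclareMathOperator{\pslfrak}{\mathfrak{psl}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Two explicit generators for traceless matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cantor, Jezernik and Zozaya that $\slfrak_n(\F_q)$ is $2$-generated in characteristic $p$ unless $(n,p)$ is $(3,3)$ or $(4,2)$. The generators are a nilpotent Jordan block and a matrix with at most two nonzero entries. They work over every field, and for $n \geq 5$ even over the integers.
\end{abstract}

\maketitle

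\section{Introduction}
\label{sec:introduction}

Two elements often suffice to generate a simple algebraic object. They do for every finite simple group \cite{St,AG}, and for simple Lie algebras in characteristic $0$ by a theorem of Kuranishi \cite{Ku}, which Bois \cite{Bo} carried over to algebraically closed fields of characteristic $p>3$. The standard argument for Lie algebras takes a diagonal element on which the roots have distinct values, and separates the root spaces with a Vandermonde determinant.

Over a small \emph{finite field} there is no such diagonal element. Cantor, Jezernik and Zozaya \cite{CJZ} nevertheless proved that $\slfrak_n(\F_q)$, and so its quotient $\pslfrak_n(\F_q)$ by scalar matrices, is $2$-generated in characteristic $p$ whenever $(n,p) \neq (3,3),(4,2)$. They build the diagonal element over $\F_{q^n}$ from a normal basis, conjugate the resulting pair back to $\F_q$, and use a modified construction when $p=2$. Choudhary, Kishnani and Singh \cite{CKS} have since adapted this method to the other classical types in odd characteristic.

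A second line of work looks for \emph{sparse} generators. Let $E_{ij}$ be the matrix units and let
\[
  x = E_{12} + E_{23} + \dots + E_{n-1,n}
\]
be the shift matrix. In characteristic $0$, Chistopolskaya \cite[Example 2]{Ch} showed that $x$ and $E_{n1}$ generate $\slfrak_n$ for odd $n$, and Detinko and de Graaf \cite[Proposition 2.6]{DG} showed that $x$ and $E_{n-1,1}+E_{n2}$ do so for even $n \geq 4$. Both pairs fail in characteristic $2$ for $n \geq 3$: they are symmetric about the antidiagonal, and the bracket then preserves this symmetry (compare \cite[Example 3]{Ch}). We add to $E_{n1}$ one entry that breaks the symmetry, and obtain the theorem of \cite{CJZ} in the following stronger form.

\begin{theorem*}
Let $\F$ be any field of characteristic $p \geq 0$, let $n \geq 2$, and suppose that $(n,p) \neq (3,3),(4,2)$. Then the Lie algebra $\slfrak_n(\F)$ is generated by the nilpotent matrices $x$ and
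\[
  y =
  \begin{cases}
    E_{21} & \text{if } n = 2,\\
    E_{31} + E_{23} & \text{if } n = 3,\\
    E_{n1} + E_{3n} & \text{if } n \geq 4.
  \end{cases}
\]
In particular, $\pslfrak_n(\F)$ is $2$-generated.
\end{theorem*}

The proof uses only multiplication of matrix units. For $n \geq 5$ it involves no division and no distinction between characteristics, so it also shows that the Lie ring $\slfrak_n(\Z)$ is $2$-generated. In the two excluded cases, three nilpotent generators suffice and two generators do not. The least number of nilpotent generators of $\slfrak_n(\F_q)$, asked for in \cite[Problem 1]{Ch}, is thus determined as well.

The argument has two steps. Bracketing with the \emph{shift matrix} (Section~\ref{sec:shift}) reduces the theorem to showing that $E_{n-1,n}$ lies in the subalgebra generated by $x$ and $y$. In \emph{large rank} (Section~\ref{sec:large}), this matrix is a single Lie monomial in $x$ and $y$. In \emph{small rank} (Section~\ref{sec:small}), the same brackets produce it after a division by $3$ when $n=3$ and by $2$ when $n=4$, and this completes the proof. For completeness, we finish by recalling why the \emph{exceptional cases} (Section~\ref{sec:exceptions}) have to be excluded.

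\section{The shift matrix}
\label{sec:shift}

Until Section~\ref{sec:exceptions} we work over an arbitrary commutative ring $R$ with $1$, and $L$ denotes the $R$-subalgebra of $\slfrak_n(R)$ generated by the matrices $x$ and $y$ of the theorem. From $E_{ij}E_{kl} = \delta_{jk}E_{il}$ we get
\begin{equation}
  \label{eq:shift}
  [E_{ij},x] = E_{i,j+1} - E_{i-1,j},
\end{equation}
where a matrix unit with an index $0$ or $n+1$ is read as zero.

If one entry is removed from $x$, a term of \eqref{eq:shift} disappears along the last row and the last column, so that one matrix unit leads to the next. The following reduction is in the spirit of a theorem of Homolya, Szigeti, van Wyk and Ziembowski \cite[Theorem 2.1]{HSWZ}, that the cyclic shift and $E_{11}$ generate $\mathfrak{gl}_n$ when $2$ is invertible.

\begin{proposition}
\label{prop:reduction}
The matrices $x$, $y$ and $E_{n-1,n}$ generate $\slfrak_n(R)$. In particular, if $E_{n-1,n} \in L$, then $L = \slfrak_n(R)$.
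\end{proposition}

\begin{proof}
Let $M$ be the subalgebra they generate. It contains $s = x - E_{n-1,n}$, whose last row and last column are zero. Hence
\[
  [s,E_{in}] = E_{i-1,n} \quad (2 \leq i \leq n-1),
  \qquad
  [E_{nj},s] = E_{n,j+1} \quad (1 \leq j \leq n-2).
\]
Starting from $E_{n-1,n}$, the first formula gives $E_{in} \in M$ for all $i<n$. As $y - E_{n1}$ is either zero or one of these matrices, $E_{n1} \in M$. The second formula now gives $E_{nj} \in M$ for all $j<n$. Together with their brackets $[E_{in},E_{nj}] = E_{ij} - \delta_{ij}E_{nn}$, these matrices span $\slfrak_n(R)$.
\end{proof}

\section{Large rank}
\label{sec:large}

Let $n \geq 4$, so that $y = E_{n1}+E_{3n}$. Applying \eqref{eq:shift} twice, we find in $L$ the elements
\begin{align*}
  z &= [y,x] = E_{n2} - E_{n-1,1} - E_{2n},\\
  w &= [z,x] = E_{n3} - 2E_{n-1,2} + E_{n-2,1} + E_{1n}.
\end{align*}
We have $yz = E_{3n}E_{n2} = E_{32}$ and $zy = -E_{2n}E_{n1} = -E_{21}$. By \eqref{eq:shift} again, $L$ also contains
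\[
  h = [[y,z],x] = [E_{32}+E_{21},x] = E_{33} - E_{11}.
\]

\begin{proposition}
\label{prop:large}
If $n \geq 5$, then $[[z,h],w] = E_{n-1,n}$, and so $L = \slfrak_n(R)$.
\end{proposition}

\begin{proof}
The indices $1,2,3,n-1,n$ are distinct. Thus $zh = E_{n-1,1}$ and $hz = 0$, so $[z,h] = E_{n-1,1}$. The only nonzero entry in the first row of $w$ comes from $E_{1n}$, and column $n-1$ of $w$ is zero, so $[E_{n-1,1},w] = E_{n-1,n}$. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\section{Small rank}
\label{sec:small}

\begin{proposition}
\label{prop:small}
We have $L = \slfrak_n(R)$ if $n=2$, if $n=3$ and $3$ is invertible in $R$, and if $n=4$ and $2$ is invertible in $R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduction}, it is enough to show that $E_{n-1,n} \in L$. For $n=2$ this matrix is $x$.

For $n=3$ we have $y = E_{31}+E_{23}$ and $z = [y,x] = E_{32}-E_{21}-E_{13}$. Then
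\[
  [y,z] = E_{11}+E_{22}-2E_{33}
  \quad\text{and}\quad
  [[y,z],x] = 3E_{23},
\]
so $E_{23} \in L$.

For $n=4$, the elements $z,w,h$ of Section~\ref{sec:large} satisfy
\[
  [z,h] = 2E_{31}
  \quad\text{and}\quad
  [E_{31},w] = E_{34}-E_{41}.
\]
Hence $E_{34}-E_{41} \in L$. Adding $y = E_{41}+E_{34}$ gives $2E_{34} \in L$, so $E_{34} \in L$.
\end{proof}

Propositions~\ref{prop:large} and~\ref{prop:small} with $R = \F$ prove the theorem: $x^n = y^3 = 0$, and the images of $x$ and $y$ generate the quotient $\pslfrak_n(\F)$.

\section{Exceptional cases}
\label{sec:exceptions}

This section is not needed for the theorem; it shows that the theorem is sharp. The result and its proof are those of \cite[Section 6]{CJZ}, where the idea of linearizing the Cayley--Hamilton identity is credited to Premet. We only condense the presentation.

\begin{theorem}[\cite{CJZ}]
Let $\F$ be a field of characteristic $p$. Any two elements $a,b \in \slfrak_n(\F)$ generate a subalgebra of dimension at most $4$ if $(n,p) = (3,3)$, and at most $9$ if $(n,p) = (4,2)$.
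\end{theorem}

In these cases $\pslfrak_n(\F)$ has dimension $7$ and $14$ respectively, so neither it nor $\slfrak_n(\F)$ is $2$-generated. By Proposition~\ref{prop:reduction}, both are generated by (the images of) three nilpotent matrices.

\begin{proof}
It suffices to find a subspace $V$ of at most the stated dimension that contains $a,b$ and is stable under $\ad_a$ and $\ad_b$. Let $u,v \in \slfrak_n(\F)$ and let $t$ be an indeterminate. Since $v+tu$ is traceless, the Cayley--Hamilton theorem gives
\begin{equation}
  \label{eq:CH}
  (v+tu)^n \in \sum_{k=0}^{n-2} \F[t]\,(v+tu)^k.
\end{equation}
We compare coefficients of $t$, writing $\langle\,\cdot\,\rangle$ for the linear span over $\F$.

If $(n,p) = (3,3)$, then \eqref{eq:CH} gives
\[
  [v,[v,u]] = v^2u+vuv+uv^2 \in \langle I,u,v\rangle,
\]
so we can take $V = \langle I,a,b,[a,b]\rangle$.

If $(n,p) = (4,2)$, then \eqref{eq:CH} gives
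\begin{equation}
  \label{eq:42}
  [v,[v^2,u]] = v^3u+v^2uv+vuv^2+uv^3 \in \langle I,u,v,v^2,[u,v]\rangle.
\end{equation}
Let $V$ be spanned by the nine matrices $I$, $a^i$, $b^j$, $[a^i,b^j]$ with $i,j \in \{1,2\}$. The map $\ad_b$ kills $I$, $b$ and $b^2$, and in characteristic $2$ it sends $a^i \mapsto [a^i,b] \mapsto [a^i,b^2]$. It sends $[a^i,b^2]$ into $V$ by \eqref{eq:42} with $u = a^i$ and $v = b$, which applies because $\tr(a^2) = \tr(a)^2 = 0$. By symmetry, $V$ is stable under $\ad_a$ too.
\end{proof}

\end{document}
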